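\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Averaging rules out measurable Steinhaus sets]{Averaging over rotations rules out measurable Steinhaus sets for finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A \subseteq \RR^d$ is called a Steinhaus set for $B \subseteq \RR^d$ if every congruent copy of $B$ contains exactly one point of $A$.
Kolountzakis and Papadimitrakis proved, by Fourier and complex analysis, that for $d\ge 2$ a finite set with at least two points has no Lebesgue measurable Steinhaus set.
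We give a short real-variable proof: using the defining equation twice and averaging over the two rotations shows that $\one_A$ would agree almost everywhere with a continuous function.

A single average also gives a short proof of their companion result for $\ZZ\times\Set{0}$ in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Steinhaus asked whether a subset $A$ of the plane can contain exactly one point of every congruent copy of another subset $B$ (see \cite{sierpinski}).
The question makes sense in any dimension, and it is a question about tilings. It asks that the translates by $B$ of each rotated or reflected copy of $A$ partition the space:
\begin{equation}\label{tiling}
\sum_{b \in B} \one_{\rho A}(x-b) = 1, \qquad \rho \in O(d),\ x \in \RR^d.
\end{equation}

\noindent{\bf The measurable problem.}
We say that $A$ is a {\em measurable Steinhaus set} for $B$ if $A$ is Lebesgue measurable and, for each $\rho\in O(d)$, equation \eqref{tiling} holds for almost every $x$.

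If measurability is not required then Steinhaus sets exist in the plane for $B=\ZZ\times\Set{0}$, by Komj\'ath \cite{komjath}, and for $B=\ZZ^2$, by Jackson and Mauldin \cite{jm}.
Kolountzakis and Wolff \cite{kw} showed that $\ZZ^d$ has no measurable Steinhaus set when $d \ge 3$.
For finite $B$, Gao, Miller and Weiss \cite{gmw} and Henkis, Jackson and Lobe \cite{hjl} obtained non-existence for various small planar sets.

Kolountzakis and Papadimitrakis \cite{kp} settled the measurable problem for all finite sets.
They view the Fourier transform of $\one_A$ as a tempered distribution and show that, away from the origin, it is supported on the zeros of a trigonometric polynomial.
They deduce that this polynomial vanishes on a sphere, and exclude this by analytic continuation and a growth estimate.
Kiss and Laczkovich \cite{kl} later removed the measurability assumption.
Their stronger theorem rests on harmonic analysis on discrete groups and on the Evertse--Schlickewei--Schmidt bound for linear equations in multiplicative groups.

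\noindent{\bf New proofs.}
Our main purpose is to give an elementary proof of the theorem of \cite{kp}.

\begin{theorem}[Kolountzakis and Papadimitrakis]\label{th:main}
Let $d \ge 2$ and let $B \subseteq \RR^d$ be finite, with $\Abs{B}>1$.
Then no Lebesgue measurable set $A \subseteq \RR^d$ satisfies, for every $\rho \in O(d)$,
$$
\sum_{b \in B} \one_{\rho A}(x-b) = 1 \quad \text{for almost every $x \in \RR^d$}.
$$
\end{theorem}

The restriction $d\ge 2$ is implicit in \cite{kp} and is necessary: on the line $[0,1)+2\ZZ$ is a Steinhaus set for $\Set{0,1}$.

The proof, given in \S\ref{sec:finite}, uses only Fubini's theorem, polar coordinates and the continuity of translation in $L^1$.
The tiling equation expresses $\one_A(x)$ through the values of $\one_A$ on finitely many spheres around $x$.
If we substitute the equation into itself, with an independent rotation, the spheres spread out into solid shells.
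Averaging then writes $\one_A$ as a constant plus the convolution of $\one_A$ with an integrable function, and such a convolution is continuous.

The ingredients have precedents.
Lemma \ref{lm:density}, which says that the convolution of two spherical measures has a density, is classical (see Ragozin \cite{ragozin}); we include its proof.
Integrating over a parameter to pass from measurability to continuity is a standard device for functional equations \cite{jarai}.
Taking two steps from a point of $A$ is how two-point sets are handled in \cite{gmw}.
Kolountzakis and Wolff \cite{kw} also reach their contradiction by showing that an indicator function would be continuous, which they do by Fourier analysis.
As far as we know, the proof of Theorem \ref{th:main} obtained by combining these ideas is new.
It depends on measurability and does not recover the theorem of \cite{kl}.

The other main result of \cite{kp} also follows from an average over rotations.

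\begin{theorem}[Kolountzakis and Papadimitrakis]\label{th:z}
The set $\ZZ\times\Set{0}\subseteq\RR^2$ has no measurable Steinhaus set.
\end{theorem}

The proof in \cite{kp} shows that the Newtonian potential of such a set is continuous, bounded and harmonic in a half-space of $\RR^3$, and then uses the Poisson representation.
Kolountzakis and Pfander \cite{kpf} recently gave an elementary proof, valid also for $\ZZ^k\times\Set{0}^{d-k}$ with $1\le k<d$, by reducing to radial functions and estimating an Abel integral.
In \S\ref{sec:z} we keep the potential of \cite{kp} but evaluate it directly, so that no estimates are needed.

\section{Finite sets have no measurable Steinhaus set}\label{sec:finite}

\noindent{\bf Notation:} Integrals $d\rho$ and $d\tau$ are taken with respect to the Haar probability measure of $O(d)$.
For fixed $b$ the point $\rho b$ is then uniformly distributed on the sphere of radius $\Abs{b}$ around the origin.

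\begin{lemma}\label{lm:density}
Let $d \ge 2$ and let $b, c \in \RR^d$ be nonzero. There is $K_{b,c} \in L^1(\RR^d)$ such that, for every bounded Borel function $g$ on $\RR^d$,
$$
\iint g(\rho b+\tau c)\,d\tau\,d\rho = \int_{\RR^d} g(y) K_{b,c}(y)\,dy.
$$
\end{lemma}

\begin{proof}
Let $G(r)$ be the mean of $g$ on the sphere $\Abs{y}=r$.
Replacing $\tau$ by $\rho\tau$ and then integrating first in $\rho$, we see that the left side equals $\int G(\Abs{b+\tau c})\,d\tau$.

Since $d \ge 2$, the angle $\theta$ between $b$ and $\tau c$ has a probability density on $(0,\pi)$, namely a constant multiple of $\sin^{d-2}\theta$.
The length
$$
\Abs{b+\tau c} = \left(\Abs{b}^2+\Abs{c}^2+2\Abs{b}\Abs{c}\cos\theta\right)^{1/2}
$$
is a smooth function of $\theta\in(0,\pi)$ with negative derivative, so it too has a probability density, say $p$.
The left side is therefore $\int_0^\infty G(r)p(r)\,dr$.
By polar coordinates we may take $K_{b,c}(y) = p(\Abs{y})/(\omega \Abs{y}^{d-1})$, where $\omega$ is the area of the unit sphere.
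\end{proof}

\begin{theorem}\label{th:continuous}
Let $d\ge 2$. If $A$ is a measurable Steinhaus set for a finite set $B \subseteq \RR^d$, then $\one_A$ agrees almost everywhere with a continuous function.
\end{theorem}

\begin{proof}
Changing $A$ by a null set and translating $B$, we may assume that $f=\one_A$ is a Borel function and that $B=\Set{0,b_1,\ldots,b_m}$ with all $b_j\neq 0$.
Equation \eqref{tiling} for $\rho^{-1}$, at the point $\rho^{-1}x$, says that for every $\rho\in O(d)$
\begin{equation}\label{once}
f(x) = 1-\sum_{j=1}^m f(x-\rho b_j) \quad\text{for almost every $x$}.
\end{equation}
Apply \eqref{once} again, with $\tau$ in place of $\rho$, to each term of the sum. For all $\rho,\tau\in O(d)$ we get
\begin{equation}\label{twice}
f(x) = 1-m+\sum_{j,k=1}^m f(x-\rho b_j-\tau b_k) \quad\text{for almost every $x$}.
\end{equation}
By Fubini's theorem, for almost every $x$ this holds for almost all pairs $(\rho,\tau)$.
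Integrating over these pairs and using Lemma \ref{lm:density}, we find that $f$ agrees almost everywhere with
$$
F(x) = 1-m+\int_{\RR^d} f(x-y)K(y)\,dy, \qquad K=\sum_{j,k=1}^m K_{b_j,b_k}\in L^1(\RR^d).
$$
The function $F$ is continuous, because $\Abs{f}\le 1$ gives
$$
\Abs{F(x+h)-F(x)} \le \int_{\RR^d}\Abs{K(y+h)-K(y)}\,dy \longrightarrow 0 \quad\text{as $h\to 0$}. \qedhere
$$
\end{proof}

Theorem \ref{th:main} follows at once.
If $A$ existed, the continuous function $F$ that agrees almost everywhere with $\one_A$ would take only the values $0$ and $1$, since the set where it takes other values is open and null.
As $\RR^d$ is connected, $F\equiv 0$ or $F\equiv 1$.
The sum in \eqref{tiling} would then equal $0$ or $\Abs{B}$ almost everywhere, and neither number is $1$. This proves Theorem \ref{th:main}.

\section{The integers in the plane have no measurable Steinhaus set}\label{sec:z}

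For Theorem \ref{th:z} we need the value of one integral. Write $v_\theta=(\cos\theta,\sin\theta)$.

\begin{lemma}\label{lm:poisson}
For $x\in\RR^2$ and $t>0$,
$$
\frac{1}{\pi}\int_{-\pi/2}^{\pi/2}\frac{t\,d\theta}{t^2+(x\cdot v_\theta)^2} = \frac{1}{\sqrt{t^2+\Abs{x}^2}}.
$$
\end{lemma}

\begin{proof}
The integrand has period $\pi$, so we may replace $x\cdot v_\theta$ by $\Abs{x}\cos\theta$.
The substitution $s=\tan\theta$ turns the left side into
$$
\frac1\pi\int_\RR \frac{t\,ds}{t^2+\Abs{x}^2+t^2s^2} = \frac{1}{\sqrt{t^2+\Abs{x}^2}}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:z}]
Suppose that $A$ is a measurable Steinhaus set for $\ZZ\times\Set{0}$.
Fix $t>0$ and $\theta$, and let $u$ be a unit vector orthogonal to $v_\theta$.
Then $\sum_{n\in\ZZ}\one_A(x-nu)=1$ for almost every $x$.
Multiply this by $t/(t^2+(x\cdot v_\theta)^2)$, which is unchanged by translations along $u$, and integrate over the strip $0\le x\cdot u<1$.
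The translates of the strip by $\ZZ u$ partition the plane, so
\begin{equation}\label{direction}
\int_A \frac{t\,dx}{t^2+(x\cdot v_\theta)^2} = \int_\RR\frac{t\,ds}{t^2+s^2} = \pi.
\end{equation}
Averaging over $\theta$, by Tonelli's theorem and Lemma \ref{lm:poisson}, gives
\begin{equation}\label{potential}
\int_A\frac{dx}{\sqrt{t^2+\Abs{x}^2}} = \pi \quad\text{for every $t>0$}.
\end{equation}
In particular $A$ has positive measure. But the integrand is strictly smaller for $t=2$ than for $t=1$, so the two integrals cannot both equal $\pi$.
\end{proof}

\noindent{\bf Remark.}
The same calculation gives the further result of \cite{kp} that a measurable set $A\subseteq\RR^2$ cannot meet almost every line in measure between two constants $0<\alpha\le \beta<\infty$.
For such a set the left side of \eqref{direction} lies in $[\pi\alpha,\pi\beta]$ for almost every $\theta$, by integration along the lines orthogonal to $v_\theta$.
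The left side of \eqref{potential} then lies in the same interval for every $t>0$, although by dominated convergence it tends to $0$ as $t\to\infty$.

\begin{thebibliography}{99}

\bibitem{gmw}
S.~Gao, A.~W. Miller and W.~A.~R. Weiss,
\emph{Steinhaus sets and Jackson sets},
arXiv:math/0603235 (2006).

\bibitem{hjl}
D.~Henkis, S.~Jackson and J.~Lobe,
\emph{The finite Steinhaus problem},
Q. J. Math. 67 (2016).

\bibitem{jm}
S.~Jackson and R.~D. Mauldin,
\emph{On a lattice problem of H. Steinhaus},
J. Amer. Math. Soc. 15 (2002), 817--856.

\bibitem{jarai}
A.~J\'arai,
\emph{Regularity Properties of Functional Equations in Several Variables},
Springer, New York, 2005.

\bibitem{kl}
G.~Kiss and M.~Laczkovich,
\emph{Solutions to the discrete Pompeiu problem and to the finite Steinhaus tiling problem},
arXiv:2403.01279 (2024).

\bibitem{kp}
M.~N. Kolountzakis and M.~Papadimitrakis,
\emph{Measurable Steinhaus sets do not exist for finite sets or the integers in the plane},
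Bull. Lond. Math. Soc. 49 (2017), 798--805; arXiv:1604.06454.

\bibitem{kpf}
M.~N. Kolountzakis and G.~E. Pfander,
\emph{Functions with comparable integrals on all $k$-planes},
arXiv:2608.24128 (2026).

\bibitem{kw}
M.~N. Kolountzakis and T.~H. Wolff,
\emph{On the Steinhaus tiling problem},
Mathematika 46 (1999), 253--280.

\bibitem{komjath}
P.~Komj\'ath,
\emph{A lattice-point problem of Steinhaus},
Quart. J. Math. Oxford Ser. (2) 43 (1992), 235--241.

\bibitem{ragozin}
D.~L. Ragozin,
\emph{Rotation invariant measure algebras on Euclidean space},
Indiana Univ. Math. J. 23 (1974), 1139--1154.

\bibitem{sierpinski}
W.~Sierpi\'nski,
\emph{Sur un probl\`eme de H. Steinhaus concernant les ensembles de points sur le plan},
Fund. Math. 46 (1958), 191--194.

\end{thebibliography}

\end{document}
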